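\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,total={6.5in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}

\title{Functional representation of controlled paths\\ via polygonal controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ananova and Cont proved that strongly left-continuous functionals
$G_0,\ldots,G_p$ with compatible controlled Taylor expansions satisfy
$G_j=\nabla_\omega^jG_0$ on the vertical fibres over continuous paths. We
give a simpler proof of this theorem. The given path is interpolated linearly
one mesh step ahead of time, and the step left over is used for an increment
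$h$. The controlled expansion on that last edge converges to the Taylor
expansion in the vertical direction $h$. The construction does not treat the
terminal jump separately and does not depend on the H\"older exponent. It also
shows that the hypothesis is needed only on the edges of polygonal controls.
\end{abstract}

\section{Introduction}

A \emph{controlled path} \cite{Gub,FH} is a path whose increments can be
expanded in those of a reference signal, the control. The coefficients of the
expansion are its Gubinelli derivatives. For a function of the current value
of the control, Taylor's formula supplies such coefficients. For a functional
of the whole history, the natural candidates are the \emph{vertical
derivatives} of functional It\^o calculus \cite{Dup,CF10,CF13}, which measure
the response to a jump at the current time.

That vertical derivatives do produce controlled expansions was shown at first
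order in \cite{AC17}, and developed further in \cite{Ana,GL} and
\cite[Section~3]{AC}. The main result of Ananova and Cont
\cite[Theorem~4.1]{AC} goes the other way. If strongly left-continuous
functionals $G_0,\ldots,G_p$ satisfy controlled expansions uniformly over the
controls, then $G_0$ is $p$ times vertically differentiable on the fibres over
continuous paths, and there
\[
G_j=\nabla_\omega^jG_0,\qquad j=1,\ldots,p.
\]
The hypothesis concerns continuous paths and the conclusion concerns jumps. A
proof must therefore pass from the former to the latter, and the purpose of
this note is to simplify that passage.

\subsection{Overview}

The proof in \cite{AC}, the only earlier one we know, starts from a continuous
path $X$, a jump $a$ and an increment $h$. It cuts $X$ shortly before the
current time $t$, attaches a linear ramp for $a$, and then attaches a ramp for
$h$ whose shape is adapted to the H\"older exponent.

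We start from the path $Z$ at which the derivative is to be computed, whether
or not it jumps at $t$, and join the points
\[
Z(t/n),\quad Z(2t/n),\quad\ldots,\quad Z(t),\quad Z(t)+h
\]
at constant time steps over $[0,t]$. Stopped at the two ends of its last edge,
this polygon converges to $Z$ and to the vertical perturbation of $Z$ by $h$.
Writing the hypothesis on that edge and letting $n\to\infty$ proves the
theorem.

The idea of compressing a vertical displacement into a short interval before
$t$, and then using strong left continuity, is due to Ananova and Cont. We keep
it and simplify its implementation. The other ingredients also have precedents.
Mania and Tevzadze \cite{MT} probe vertical derivatives with linear ramps, and
reprove in this way the result of Cont and Fourni\'e that the vertical
derivatives of a smooth functional along continuous paths are determined by its
values on such paths. Replacing a jump by a segment is the Marcus interpolation
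(see \cite{ChF}). Sampling one mesh step ahead occurs in the step
approximations of \cite{CF10}, and polygonal approximation of a continuous
history is used in \cite[Section~3]{GL}. No result from these works is needed
in our proof.

\subsection{Outline}

Section~\ref{sec:notation} gives the definitions. Section~\ref{sec:main}
contains the theorem, its proof and its consequences.
Section~\ref{sec:discussion} shows that the set of paths in the conclusion
cannot be enlarged.

\section{Notation and preliminaries}\label{sec:notation}

The setting is that of \cite{AC}.

\subsection{Stopped paths and vertical derivatives}

For a c\`adl\`ag path $X:[0,T]\to\R^d$, write $X_t=X(\cdot\wedge t)$ and
$X_{s,t}=X(t)-X(s)$. A \emph{non-anticipative functional} is a map $F$ from the
set $\Lambda_T^d$ of stopped paths $(t,X_t)$ to a finite-dimensional normed
space. Vertical perturbations and vertical derivatives are defined by
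\[
X_t^h=X_t+h\mathbf 1_{[t,T]},\qquad
\nabla_\omega^jF(t,X_t)=D^j\bigl[h\mapsto F(t,X_t^h)\bigr](0),
\]
where $h\in\R^d$ and $D$ is the Fr\'echet derivative. Set
\[
\mathcal V=\bigl\{(t,X_t^a):\ 0<t\le T,\ X\text{ continuous},\ a\in\R^d\bigr\}.
\]
Thus $\mathcal V$ consists of the stopped paths $(t,Z_t)$ with $t>0$ and $Z$
continuous on $[0,t)$. It is invariant under vertical perturbations.

\subsection{Strong left continuity}

\begin{definition}\label{def:slc}
We write $(r_n,X^n_{r_n})\rightsquigarrow(t,X_t)$ if $r_n\le t$, $r_n\to t$,
the paths $X^n_{r_n}$ are uniformly bounded and converge to $X$ uniformly on
compact subsets of $[0,t)$, and $X^n(r_n)\to X(t)$. A functional $F$ is
\emph{strongly left-continuous} if $F(r_n,X^n_{r_n})\to F(t,X_t)$ for every
such sequence.
\end{definition}

This is \cite[Definition~2.5]{AC}. The pointwise convergence on $[0,t]$
required there is automatic before $t$, and at $t$ it reads
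$X^n(r_n)\to X(t)$.

\subsection{Controlled remainders}

Let $E_j=\operatorname{Lin}((\R^d)^{\otimes j},\R^k)$, with $E_0=\R^k$. For
$A\in E_{\ell+j}$, we obtain $A[h^{\otimes j}]\in E_\ell$ by inserting $h$ in
the last $j$ arguments of $A$. The map $A\mapsto(h\mapsto A[h])$ identifies
$E_{\ell+1}$ with $\operatorname{Lin}(\R^d,E_\ell)$. Given functionals
$G_j:\Lambda_T^d\to E_j$ for $0\le j\le p$, a continuous path $Y$, times $s<t$
and $\gamma\in(0,1)$, put
\begin{align*}
R^\ell_{s,t}(Y)&=G_\ell(t,Y_t)-\sum_{j=0}^{p-\ell}\frac1{j!}\,
G_{\ell+j}(s,Y_s)[Y_{s,t}^{\otimes j}],\\
\rho_{s,t}(Y)&=(t-s)^\gamma\sup_{s\le u<v\le t}\frac{|Y_{u,v}|}{(v-u)^\gamma}.
\end{align*}

\section{From polygonal controls to vertical derivatives}\label{sec:main}

\subsection{The representation theorem}

\begin{theorem}[Ananova--Cont {\cite[Theorem~4.1]{AC}}]\label{thm:main}
Let $p\ge1$ and $\gamma\in(0,1)$, and let $G_j:\Lambda_T^d\to E_j$,
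$0\le j\le p$, be strongly left-continuous. For $0\le\ell<p$, let
$\omega_\ell:[0,1]\to[0,\infty)$ be non-decreasing, with $\omega_\ell(0)=0$ and
$\omega_\ell(r)=o(r)$ as $r\downarrow0$. Suppose that for each $\ell<p$ and
each compact $K\subset\R^d$ there is a constant $C=C_{\ell,T,K}$ such that
\begin{equation}\label{eq:hyp}
\|R^\ell_{s,t}(Y)\|\le C\bigl(t-s+\omega_\ell(\rho_{s,t}(Y))\bigr)
\end{equation}
whenever $0\le s<t\le T$, $Y$ is continuous, $Y([0,t])\subset K$ and
$\rho_{s,t}(Y)\le1$.

Then the following derivatives exist at every point of $\mathcal V$ and satisfy
\begin{align}
\nabla_\omega G_\ell&=G_{\ell+1},&&0\le\ell<p,\label{eq:first}\\
\nabla_\omega^jG_0&=G_j,&&1\le j\le p.\label{eq:higher}
\end{align}
If \eqref{eq:first} is assumed for the constant paths at time $0$, then
\eqref{eq:higher} holds at time $0$ as well.
\end{theorem}

\begin{proof}
Fix $(t,Z_t)\in\mathcal V$, $\ell<p$ and $|h|\le1$. For $n\ge2$, let
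$t_i=it/n$ and $s_n=t_{n-1}$. Let $Y^n$ be the polygon, stopped at $t$, with
\begin{equation}\label{eq:polygon}
\text{vertices}\quad Z(t_1),\ \ldots,\ Z(t_n),\ Z(t)+h
\qquad\text{at times}\quad t_0,\ \ldots,\ t_{n-1},\ t_n .
\end{equation}
It stays in the closed ball $K$ of radius $\|Z_t\|_\infty+1$ about $0$, which
depends on neither $n$ nor $h$. For $u\le s_n$, the point $Y^n(u)$ lies between
two values taken by $Z$ on $[u,u+2t/n]$. By uniform continuity, $Y^n\to Z$
uniformly on compact subsets of $[0,t)$. Since $Y^n(s_n)=Z(t)$ and
$Y^n(t)=Z(t)+h$, we get
\begin{equation}\label{eq:limits}
(s_n,Y^n_{s_n})\rightsquigarrow(t,Z_t),\qquad
(t,Y^n_t)\rightsquigarrow(t,Z_t^h).
\end{equation}

On $[s_n,t]$ the path $Y^n$ is affine with increment $h$. Its H\"older quotient
is proportional to $(v-u)^{1-\gamma}$, hence largest on the whole edge, so
$\rho_{s_n,t}(Y^n)=|h|$. Letting $n\to\infty$ in \eqref{eq:hyp} on this edge
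gives
\[
\Bigl\|G_\ell(t,Z_t^h)-\sum_{j=0}^{p-\ell}\frac1{j!}\,
G_{\ell+j}(t,Z_t)[h^{\otimes j}]\Bigr\|\le C\,\omega_\ell(|h|)=o(|h|).
\]
The terms with $j\ge2$ are $O(|h|^2)$, which proves \eqref{eq:first}.

As $\mathcal V$ is invariant under vertical perturbations, \eqref{eq:first}
says that the maps $g_j(a)=G_j(t,Z_t^a)$ satisfy $Dg_\ell=g_{\ell+1}$ on all of
$\R^d$. Hence $D^jg_0=g_j$, which is \eqref{eq:higher}. This last step also
applies to the constant paths at time $0$.
\end{proof}

\begin{remark}[Relation with the proof of Ananova and Cont]
The test path in \cite{AC} is defined by four cases, in terms of $X$, $a$, $h$,
$\gamma$ and a scale $\varepsilon$. The list \eqref{eq:polygon} replaces it and
removes two parts of the construction.
\begin{enumerate}
\item The base point is not split into a continuous path and a jump, and no
ramp is built for the jump. Interpolation crosses it like any other increment
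of $Z$, and arrives exactly at $Z(t)$.
\item The ramp with profile $r\mapsto r^\gamma$ and the bound on its H\"older
seminorm are not needed. For a straight edge, $\rho$ is the length of the edge,
whatever the value of $\gamma$.
\end{enumerate}
In exchange we use the uniform continuity of $Z$ on compact subsets of $[0,t)$.
The passage to the limit and the extraction of the linear term are as in
\cite{AC}.
\end{remark}

\subsection{Polygonal tests, symmetry and uniqueness}

The convergence \eqref{eq:limits} does not depend on \eqref{eq:hyp}. The proof
therefore yields a condition that is both necessary and sufficient.

\begin{corollary}[Polygonal criterion]\label{cor:criterion}
Let $G_0,\ldots,G_p$ be strongly left-continuous, let $(t,Z_t)\in\mathcal V$
and $\ell<p$, and let $Y^n$ be given by \eqref{eq:polygon}. Then
$\nabla_\omega G_\ell(t,Z_t)$ exists and equals $G_{\ell+1}(t,Z_t)$ if and only
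if
\[
\lim_{n\to\infty}R^\ell_{s_n,t}(Y^n)=o(|h|)\qquad\text{as }h\to0.
\]
In particular, Theorem~\ref{thm:main} remains true if \eqref{eq:hyp} is assumed
only when $Y$ is a polygon and $[s,t]$ is one of its edges.
\end{corollary}

\begin{proof}
By \eqref{eq:limits}, the limit exists and equals
\[
G_\ell(t,Z_t^h)-G_\ell(t,Z_t)-G_{\ell+1}(t,Z_t)[h]+O(|h|^2).
\]
The proof of Theorem~\ref{thm:main} uses \eqref{eq:hyp} only on the last edge
of $Y^n$.
\end{proof}

It is thus enough to check \eqref{eq:hyp} for controls that are H\"older, or
even Lipschitz, on all of $[0,T]$. The test paths of \cite{AC} retain the past
of $X$, which may be merely continuous.

We also recover the symmetry and uniqueness statements of
\cite[Section~4.2]{AC}.

\begin{corollary}[Symmetry and uniqueness]
Under the assumptions of Theorem~\ref{thm:main}, the map
$a\mapsto G_0(t,Z_t^a)$ is of class $C^p$ for every $(t,Z_t)\in\mathcal V$. On
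$\mathcal V$, the tensors $G_1,\ldots,G_p$ are symmetric and are determined by
the values of $G_0$ on stopped polygons.
\end{corollary}

\begin{proof}
Definition~\ref{def:slc} with $r_n=t$ shows that $g_p=D^pg_0$ is continuous.
Schwarz's theorem then gives the symmetry. By \eqref{eq:limits}, the values of
$G_0$ on stopped polygons determine $G_0$ on $\mathcal V$, and
\eqref{eq:higher} determines the other coefficients.
\end{proof}

\section{Discussion}\label{sec:discussion}

The polygons \eqref{eq:polygon} reach every point of $\mathcal V$. Outside
$\mathcal V$, the hypotheses of Theorem~\ref{thm:main} imply no representation,
as two examples with $d=k=p=1$ show. In both, $R^0_{s,t}(Y)=0$ for every
continuous $Y$.

\emph{The initial time.} The functionals $G_0(t,X_t)=X(0)$ and $G_1=0$ are
strongly left-continuous, but $\nabla_\omega G_0=1$ at time $0$. A separate
assumption at that time is therefore necessary.

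\emph{Earlier jumps.} Let $G_0=0$ and
\[
G_1(t,X_t)=\sup_{0<u\le t}\,(t-u)\,|X(u)-X(u-)|,
\]
with $G_1=0$ at time $0$. Consider a sequence as in Definition~\ref{def:slc}
with $t>0$, bounded by $M$, and fix $t'<t$. The expressions under the supremum
converge uniformly for $u\le t'$ and are at most $2M(t-t')$ for $u>t'$. Hence
$G_1$ is strongly left-continuous. However, $G_1>0=\nabla_\omega G_0$ at every
stopped path with a jump strictly before the current time.

Consequently, $\mathcal V$ is exactly the set of stopped paths at which
\eqref{eq:hyp} and strong left continuity force the Gubinelli coefficients to
be vertical derivatives.

\end{document}
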